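# CIRCULAR MEANS OF THE GREEN FUNCTION OF A DISK WITH RADIAL SLITS AND THE HALISTE CONJECTURE

Claude

*Autonomous unpublished manuscript*

*The Haliste conjecture is proved for the disk cut along any number of radial segments joining two concentric circles. More generally, the mean of the Green function over an arbitrary pair of circles centered at the origin is shown to be smallest for equally spaced slits. The proof uses a comparison theorem for an obstacle problem on a system of radii. Consequences include a new solution of Gonchar's problem, its extension to circular means of the harmonic measure, and sharp bounds for the radial distribution of harmonic and equilibrium measures. Bibliography: 10 titles.*

Let $U=\{z:|z|<1\}$, let $a=(a_1,\dots,a_n)$ be distinct points of $\partial U$, and let $a^*$ be the collection of the $n$th roots of unity. For a closed set $K\subset(0,1]$, put

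$$E_a=\bigcup_{k=1}^n\{a_kt:t\in K\},\qquad B_a=U\setminus E_a .$$

Denote by $g_a(z,\zeta)$ the Green function of $B_a$, extended by zero. The Haliste conjecture, recorded as an open problem by Dubinin [1, §2], asserts that

$$\int_0^{2\pi}g_{a^*}(0,re^{i\theta})\,d\theta\le\int_0^{2\pi}g_a(0,re^{i\theta})\,d\theta,\qquad 0<r<1. \tag{1}$$

It arose from Gonchar's question whether the harmonic measure of $E_a$ at the origin is largest for $a=a^*$. Dubinin [2] answered that question for $K=[r_1,1]$ by means of dissymmetrization, and Fryntov [3] found another proof. Solynin [4] settled the case $K=[r_1,r_2]$. Baernstein [5] compared integral means of the harmonic measure for general $K$ and $n\le3$. See [6–8] for further discussion.

For $K=[r_1,r_2]$, inequality (1) reduces to Dubinin's inequality for inner radii if $r\le r_1$, and to Solynin's theorem if $r\ge r_2$. To our knowledge, for general $n$ it has remained open on the circles that cross the slits. Dissymmetrization compares Dirichlet integrals, and so it gives the double mean of the Green function over *one* circle [1], whereas (1) involves two different sources.

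Here we prove (1) for every segment $K$ and all $n$ and $r$, together with the corresponding inequality for any *two* circles. The case of an arbitrary closed set $K$ is not settled. In §1, we let the ends of the slits be determined by an obstacle problem. The gradient of its solution is an $n$-valent function, and we compare configurations by summing the branches of the inverse function. This step is akin to Marcus' averaging [9]. In §2, we return to fixed slits and derive the inequalities for Green functions and harmonic measures. We use only standard facts of potential theory, for which see [10].

## §1. An obstacle problem on a system of radii

We use the coordinate $\tau=x+iy=-\log z$, where $y$ is taken modulo $2\pi$. Thus $\partial U$ is given by $x=0$, the origin corresponds to $x=+\infty$, and the radii $L_k=\{a_kt:0<t<1\}$ are horizontal half-lines. Let $M(u,b)$ be the mean of a function $u$ over the circle $x=b$. If $u$ is the Green potential in $U$ of a measure $\mu$, so that $\Delta u=-2\pi\mu$, then

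$$M(u,b)=\int\min\{x,b\}\,d\mu=\int_0^b\mu\{x\ge t\}\,dt. \tag{2}$$

By a *tent with vertex $s$* we mean a function

$$\varphi(x)=c+\min\{\alpha(x-s),\ \beta(s-x)\},\qquad \alpha,\beta>0,\quad 0<c<\alpha s .$$

In particular, $\varphi(0)<0$. Let $u=u_a$ be the least nonnegative superharmonic function in $U$ such that $u\ge\varphi(x)$ on all the $L_k$. It exists because the regularized infimum of such functions satisfies the constraint quasi-everywhere, and a segment is nonthin at each of its points.

Clearly $0<u\le\min\{c,\alpha x\}$. Poisson modification shows that $u$ is harmonic off the *contact set*, that is, the set of points of $\bigcup L_k$ where $u=\varphi$. Hence $u$ is the Green potential of a measure $\mu=\mu_a$ on this compact set.

Our aim is to compare $\mu_a$ with $\mu_{a^*}$. After multiplying $\varphi$ by a constant, we assume in this section that $\alpha+\beta=\pi$. An asterisk marks objects corresponding to $a^*$. Put $S=\{w=\xi+i\eta:0<\xi<\pi\}$.

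**Lemma 1.** *The function $u$ is continuous in $\overline U$, and the contact set consists of segments $l_k=L_k\cap\{p_k\le x\le q_k\}$ with $0<p_k<s<q_k<\infty$. The function*

$$w=u_x-iu_y+\beta$$

*maps $D=U\setminus\bigcup l_k$ holomorphically into $S$ and equals $\beta$ at the origin. It is analytic and real on $\partial U$, where $\beta<w<\pi$. The two edges of $l_k\cap\{x<s\}$, joined at the tip, are mapped bijectively onto the line $\xi=\pi$, and those of $l_k\cap\{x>s\}$ onto the line $\xi=0$. Every nonreal point of $S$ has exactly $n$ preimages in $D$, counted with multiplicity.*

*Proof.* Let $\varepsilon>0$. The function $u(\tau+\varepsilon)+\beta\varepsilon$ is admissible in the definition of $u$. So is the function equal to $\alpha x$ for $x\le\varepsilon$ and to $u(\tau-\varepsilon)+\alpha\varepsilon$ for $x>\varepsilon$. Therefore,

$$-\beta\varepsilon\le u(\tau+\varepsilon)-u(\tau)\le\alpha\varepsilon. \tag{3}$$

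Thus $u$ is continuous on the support of $\mu$, and hence everywhere, by the continuity principle for potentials. Along $L_k$, the difference $u-\varphi$ is nonincreasing for $x\le s$, zero at $x=s$, and nondecreasing for $x\ge s$. So its zero set is a segment with $p_k\le s\le q_k$. This segment is not a point, since otherwise $u$ would be harmonic near a point where it attains its maximum $c$.

The function $w=\beta-2z\,\partial u/\partial z$ is holomorphic in $D$. It extends across $\partial U$ by reflection, and $w>\beta$ there by the Hopf lemma. Inequalities (3) and the open mapping theorem give $0<\xi<\pi$ on $D\cup\partial U$.

Open up $l_k$ into a circle by the inverse Zhukovskii map, and call the new coordinate $\zeta$. Apart from finitely many points, the bounded harmonic function $\xi$ has boundary values $\pi$ where $x<s$ and $0$ where $x>s$. By reflection, $w$ is analytic in $\zeta$ on these arcs, including the tips. By the Hopf lemma, the derivative of $\eta$ along the arcs does not vanish. If $p_k=s$ or $q_k=s$, the same argument would make $\eta$ strictly monotone around the whole circle, which is impossible.

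Hence there are two points $\zeta_0$ lying over $x=s$. Near each of them, $w$ is the sum of $\pm i\log(\zeta-\zeta_0)$ and an analytic function. Consequently, $\eta$ runs once through $\mathbf R$ on each arc.

Finally, compose $w$ with a conformal map of $S$ onto a disk and apply the argument principle to a nonreal point of $S$. Each slit contributes $1$. The circle $\partial U$, whose image under $w$ is a real segment, contributes $0$. This proves the lemma.

For nonreal $w\in\overline S$, let $\tau_1(w),\dots,\tau_n(w)$ be its preimages, and put

$$x_k=\operatorname{Re}\tau_k,\qquad X=x_1+\dots+x_n .$$

For $w\in\partial S$, we number the preimages so that $\tau_k(w)\in l_k$. The function $X$ is continuous on $\overline S\setminus\mathbf R$ and tends to $ns$ as $|\eta|\to\infty$.

The measure $\mu$ has no atoms, and its density on $l_k$ is the absolute jump of $\eta$ divided by $2\pi$. As $\eta$ increases, $x_k(\pi+i\eta)$ falls from $s$ to $p_k$ and then rises to $s$. Thus the jump at a point $x<s$ is the length of the interval $\{\eta:x_k(\pi+i\eta)<x\}$. Similarly, the jump at a point $x>s$ is the length of $\{\eta:x_k(i\eta)>x\}$. Integration in $x$ gives

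$$\mu\{x\ge b\}=\frac1{2\pi}\int_{-\infty}^{\infty}\Big[X(i\eta)-\sum_{k=1}^n\max\{b,x_k(\pi+i\eta)\}\Big]d\eta,\qquad 0\le b\le s. \tag{4}$$

Let $\sigma$ be the image under $w$ of the measure $dy/2\pi$ on $\partial U$. It is a probability measure with compact support in $(\beta,\pi)$. Differentiating (2) at $b=0$, we get

$$\mu(U)=\int(t-\beta)\,d\sigma(t). \tag{5}$$

The measure $\sigma^*$ is supported on the nondegenerate segment $I=[t_1,t_2]=w^*(\partial U)$.

For a real measure $\nu$ of total mass zero with compact support in $(0,\pi)$, set

$$V_\nu(w)=\int\log|\cos w-\cos t|\,d\nu(t),\qquad P_\nu(t)=\int_0^tV_\nu(\theta)\,d\theta .$$

We write $\delta_t$ for the unit mass at $t$. The next lemma is a version of Jensen's formula.

**Lemma 2.** *For nonreal $w\in\overline S$,*

$$X(w)=ns+V_{\sigma-\delta_\beta}(w). \tag{6}$$

*If $X$ is defined on $(0,\pi)$ by this formula, then $X\ge0$ there. For $a=a^*$, the branches $\tau_k^*$ differ by imaginary constants, and $X^*$ is continuous and equal to zero at every point of $I$.*

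*Proof.* The function $X$ is locally integrable, since it has at most logarithmic growth at $w=\beta$. Let $\psi(w)$ be smooth, even and $2\pi$-periodic in $\xi$, and zero for large $|\eta|$. In the coordinates $\zeta$, the functions $x$ and $\psi\circ w$ are smooth up to the slits and have zero normal derivatives on them. Apply the Green formula in $D\cap\{x<b\}$ and let $b\to\infty$. This gives

$$\iint_S X\Delta\psi\,d\xi d\eta=\iint_D x\,\Delta(\psi\circ w)\,dxdy=2\pi\int\psi\,d(\sigma-\delta_\beta).$$

The right-hand side of (6) satisfies the same identity. By Weyl's lemma, the difference of the two sides of (6), extended evenly and periodically in $\xi$, is harmonic in the plane. It tends to zero as $|\eta|\to\infty$, and so (6) holds. The extended function $X$ is subharmonic in $S\setminus\{\beta\}$, and its nonnegativity at real points follows from upper semicontinuity.

The function $w^*$ is invariant under rotation through $2\pi/n$. Hence the $n$ preimages of a nonreal value form one orbit of this rotation.

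A value $t\in I$ cannot be taken at a point $z_0\in D^*$. Otherwise, some nonreal values near $t$ would be taken both near $z_0$ and near $\partial U$, that is, on two orbits. Therefore $X^*(w)\to0$ as nonreal $w$ tend to $t$. The sub-mean inequality extends this to real $w$, including $w=t$. This proves the lemma.

We now introduce the function

$$h(w)=\frac{\cos\beta-\cos w}{\sin w}=\cos^2\frac\beta2\,\tan\frac w2-\sin^2\frac\beta2\,\cot\frac w2 .$$

It is purely imaginary on $\partial S$, apart from simple poles at $0$ and $\pi$, and it is bounded for large $|\eta|$. On $(0,\pi)$ it is real, with $h'>0$ and $h(\beta)=0$. The second expression for $h$ shows that the weight

$$\rho(w)=\eta\operatorname{Im}h(w)$$

is nonnegative in $S$. We need two identities of Rellich type for this weight.

**Lemma 3.** *We have*

$$\frac1\pi\iint_D\rho(w)\,dxdy=\int(c+\beta s-st)\,h(t)\,d\sigma(t). \tag{7}$$

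*Moreover, for real measures $\nu_1,\nu_2$ of total mass zero with compact supports in $(0,\pi)$,*

$$\frac2\pi\iint_S\rho\,\nabla V_{\nu_1}\cdot\nabla V_{\nu_2}\,d\xi d\eta=\int hP_{\nu_1}\,d\nu_2+\int hP_{\nu_2}\,d\nu_1. \tag{8}$$

*Proof.* Put $v=u-c+\beta(x-s)$, so that $dv=\xi\,dx-\eta\,dy$. The form

$$\operatorname{Im}\big[(v-(x-s)w)\,h(w)\,d\tau\big]$$

has exterior derivative $2\rho(w)\,dx\wedge dy$. On the slits, $v=\xi(x-s)$. There the first two factors are imaginary and $d\tau$ is real, so the form vanishes.

In the coordinates $\zeta$, the form is bounded near the exceptional boundary points. Indeed, $v-(x-s)w$ is smooth and vanishes at the simple poles of $h(w)$, and it tends to zero at the points over $x=s$. The integral over the circle $x=b$ is $O(be^{-b})$ as $b\to\infty$. On $\partial U$, which is traversed with $y$ decreasing, the form equals $(sw-c-\beta s)h(w)\,dy$. The Stokes formula now gives (7).

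To prove (8), first take $\nu_j=\delta_{\theta_j}-\delta_\beta$. In the half-strip $S^+=S\cap\{\eta>0\}$, put

$$Z_j=\log\frac{\cos w-\cos\theta_j}{\cos w-\cos\beta},\qquad Q_j=\operatorname{Re}\int_0^wZ_j\,dw+i\eta\,\overline{Z_j},$$

where the branch is chosen so that $Z_j=O(e^{-\eta})$ at infinity. Then $Z_j$ is real on the vertical sides. The function $Q_j$ is continuous in the closed half-strip, decays exponentially, is imaginary on both vertical sides, and equals $P_{\nu_j}$ on the base. Since $\partial Q_j/\partial\bar w=i\eta\,\overline{Z_j'}$, we have

$$d\operatorname{Im}\big[h\,(Q_1\,dZ_2+Q_2\,dZ_1)\big]=-4\rho\operatorname{Re}\big(\overline{Z_1'}Z_2'\big)\,d\xi\wedge d\eta .$$

The form on the left vanishes along the vertical sides, and along the base away from the atoms. It is bounded at the corners, where $Z_j'=0$. Small semicircles around the atoms contribute, in the limit, $-\pi$ times the right-hand side of (8). The Stokes formula and symmetry in the real axis give (8) in this case.

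The general case follows by integrating with respect to $d\nu_1(\theta_1)\,d\nu_2(\theta_2)$. Fubini's theorem applies because $\rho=O(\eta^2)$ near compact subsets of $(0,\pi)$, so that the integrals $\iint\rho|Z_j'|^2$ are uniformly bounded. This proves the lemma.

**Theorem 1.** *For every tent with vertex $s$ and every collection $a$,*

$$\mu_a\{x\ge b\}\le\mu_{a^*}\{x\ge b\},\qquad 0\le b\le s. \tag{9}$$

*Consequently, $M(u_{a^*},b)-M(u_a,b)$ is nonnegative and nondecreasing for $0\le b\le s$.*

*Proof.* We begin with $b=0$. A change of variable and the Cauchy inequality give

$$\iint_D\rho(w)\,dxdy=\iint_S\rho\sum_{k=1}^n|\tau_k'|^2\,d\xi d\eta\ge\frac1n\iint_S\rho\,|\nabla X|^2\,d\xi d\eta,$$

with equality for $a=a^*$. Put

$$\Lambda(t)=\int_0^tX(\theta)\,d\theta-n(c+\beta s).$$

By (6)–(8) and the equality $h(\beta)=0$, the preceding relations become

$$\int h\Lambda\,d\sigma\le0,\qquad \int h\Lambda^*\,d\sigma^*=0 .$$

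By Lemma 2, $\Lambda^*$ is constant on $I$. Since $h>0$ there, $\Lambda^*=0$ on $I$.

Let $\gamma=\sigma-\sigma^*$. Then $\Lambda=\Lambda^*+P_\gamma$, and

$$0\ge\int h\Lambda\,d\sigma=\int h\Lambda^*\,d\gamma+\int hP_\gamma\,d\sigma^*+\int hP_\gamma\,d\gamma .$$

The last term is nonnegative by (8). Changing the order of integration in the middle term, we obtain

$$\int\Theta\,d\gamma\le0, \tag{10}$$

where

$$\Theta=h\Lambda^*+W,\qquad W(t)=\int h(t')\int_0^{t'}\log|\cos\theta-\cos t|\,d\theta\,d\sigma^*(t').$$

Let us find $\Theta'$ on $(\beta,\pi)$. The inner integral equals $t'\log2+\int_{t-t'}^{t+t'}\log|\sin(\theta/2)|\,d\theta$. Hence $W$ is absolutely continuous, and almost everywhere

$$W'(t)=\int G(t,t')h(t')\,d\sigma^*(t')>0,\qquad G(t,t')=\log\left|\frac{\sin\frac12(t+t')}{\sin\frac12(t-t')}\right| .$$

Also, by (6),

$$X^*(t)=\int N(t,t')\,d\sigma^*(t'),\qquad N(t,t')=ns+\log\left|\frac{\cos t-\cos t'}{\cos t-\cos\beta}\right| .$$

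Direct differentiation shows that

$$h(t')\frac{\partial G}{\partial t}=\frac{\cos\beta-\cos t'}{\cos t-\cos t'}=-h(t)\frac{\partial N}{\partial t}.$$

In the sum $h(t')G+h(t)N$, the logarithmic singularities at $t=t'$ cancel. This sum is therefore locally absolutely continuous in $t$, with derivative $h'(t)N$. Integrating with respect to $\sigma^*$, we find that, for some constant $\kappa$ and almost all $t$,

$$W'(t)+h(t)X^*(t)=\kappa+\int_{t_1}^th'(\theta)X^*(\theta)\,d\theta .$$

On $I$ this reads $W'=\kappa$, so $\kappa>0$. Since $\Lambda^*(t)=\int_{t_1}^tX^*$, it follows that

$$\Theta'(t)=\kappa+\int_{t_1}^t\big(h'(t)+h'(\theta)\big)X^*(\theta)\,d\theta .$$

The last integral is nonpositive to the left of $I$, zero on $I$, and nonnegative to the right of $I$. Thus $\Theta(t)-\kappa t$ attains its minimum over $(\beta,\pi)$ at every point of $I$. As $\sigma$ and $\sigma^*$ are probability measures and $\sigma^*$ is carried by $I$, we get $\int(\Theta-\kappa t)\,d\gamma\ge0$. Now (10) gives $\int t\,d\gamma\le0$. By (5), this means that

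$$\mu(U)\le\mu^*(U). \tag{11}$$

We pass to arbitrary $b\in[0,s]$. Put $f=X-X^*=V_\gamma$. The function $x_k^*(\pi+i\eta)=X^*(\pi+i\eta)/n$ is even in $\eta$, and it first falls and then rises. Hence the set where it is at least $b$ has the form $|\eta|\ge\eta_0$, with $0\le\eta_0\le\infty$.

Bound the sum in (4) from below by $X(\pi+i\eta)$ on this set and by $nb$ off it. Both bounds are equalities for $a^*$. Therefore,

$$\pi\big(\mu^*\{x\ge b\}-\mu\{x\ge b\}\big)\ge-\int_0^\infty f(i\eta)\,d\eta+\int_{\eta_0}^\infty f(\pi+i\eta)\,d\eta. \tag{12}$$

Let $C$ be the path that goes up from $0$ to $i\infty$ and then down from $\pi+i\infty$ to $\pi$. Put $\tilde f=-f$ on its first half and $\tilde f=f$ on its second half. The right-hand side of (12) is the integral of $\tilde f\,|d\eta|$ over an initial part of $C$. The integral over all of $C$ is nonnegative by (4) and (11). So it suffices to show that $\tilde f$ changes sign at most once along $C$, and only from plus to minus.

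Regard $f$ as a function of $T=\cos w$ in the domain $\overline{\mathbf C}\setminus[\cos t_2,\cos t_1]$. There it is subharmonic and vanishes at infinity, and its Riesz measure is finite and lies in $(-1,1)$. By Lemma 2, all its lower limits at the boundary are nonnegative.

Map this domain onto the right half-plane by

$$Y=\sqrt{\frac{T-\cos t_1}{T-\cos t_2}} .$$

Along $C$, the variable $Y$ increases through a segment $[Y_1,Y_2]$ of the positive axis, and $Y=1$ separates the two halves of $C$. The Riesz measure becomes a measure $\sigma'$ on $(0,\infty)\setminus[Y_1,Y_2]$. The sum of $f$ and the Green potential of $\sigma'$ is harmonic, and it is nonnegative by the minimum principle. The Herglotz representation gives, for $Y\in[Y_1,Y_2]$,

$$Yf=c_0Y^2+\int_{\mathbf R}\frac{Y^2}{Y^2+\theta^2}\,dm(\theta)-\int Y\log\left|\frac{Y+Y'}{Y-Y'}\right|d\sigma'(Y'),$$

with $c_0\ge0$ and $m\ge0$.

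The right-hand side is a concave function of $Y^2$. This is clear for the first two terms. The last integrand equals

$$2\sum_{j\ge0}\frac{(Y^2)^{j+1}}{(2j+1)(Y')^{2j+1}}\quad\text{if }Y'>Y_2,\qquad 2\sum_{j\ge0}\frac{(Y')^{2j+1}}{(2j+1)(Y^2)^{j}}\quad\text{if }Y'<Y_1,$$

and both series are convex in $Y^2$.

Since $f=0$ at $Y=1$, the quotient $Yf/(Y^2-1)$ is nonincreasing. It has the same sign as $\tilde f$, which proves (9). The last assertion of the theorem follows from (2). This completes the proof.

## §2. Green functions and harmonic measures of slit disks

Let $K=[r_1,r_2]$, and assume for the moment that $0<r_1<r_2<1$. In the coordinate $\tau$, the slits lie over the segment $[p,q]$, where $p=-\log r_2$ and $q=-\log r_1$.

For a bounded Borel function $\psi$ on $[p,q]$, let $H_a\psi$ be the solution of the Dirichlet problem in $B_a$ with data $\psi(x)$ on $E_a$ and $0$ on $\partial U$. Put

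$$J_b(\psi)=M(H_{a^*}\psi,b)-M(H_a\psi,b).$$

The functional $J_b$ is linear. It is continuous under bounded pointwise convergence on $(p,q)$, because the tips of the slits have zero harmonic measure.

**Lemma 4.** *For every $s\in(p,q)$ there is a tent $\varphi_s$ with vertex $s$ and $\alpha+\beta=\pi$ that is positive on $[p,q]$ and satisfies $J_b(\varphi_s)\ge0$ for $0<b\le s$.*

*Proof.* Let $F$ map the half-strip $\{x>0,\ 0<y<\pi/n\}$ conformally onto $S^+$, taking the boundary points $p,s,q$ to $\pi,\infty,0$, respectively. The part of the boundary outside $[p,q]$ goes to $(0,\pi)$. Set

$$\beta=F(\infty),\qquad \alpha=\pi-\beta,\qquad v(\tau)=\operatorname{Re}\int_0^\tau(F-\beta)\,d\tau .$$

The singularity of $F$ at $s$ is logarithmic, and $F-\beta=O(e^{-nx})$ at infinity. So $v$ is bounded and continuous, and it vanishes for $x=0$.

On the horizontal sides, $v_y=-\operatorname{Im}F$ is zero except on $(p,q)$, where it is negative. Even reflections therefore extend $v$ to a function that is superharmonic in $U$ and harmonic in $B_{a^*}$. By the minimum principle, $v>0$ in $U$.

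For $y=0$, the derivative $v_x$ equals $\alpha$ on $(p,s)$, equals $-\beta$ on $(s,q)$, and lies strictly between these values outside $[p,q]$. Define $\varphi_s$ by these $\alpha,\beta$ and by $c=v(s)$. Then $\varphi_s=v$ on $[p,q]$ and $\varphi_s<v$ on the rest of $[0,\infty)$. In particular, $\varphi_s(0)<0$, so $\varphi_s$ is a tent.

For this tent, $u_{a^*}\le v=H_{a^*}\varphi_s$. On the other hand, $H_a\varphi_s\le u_a$ by the maximum principle. The lemma now follows from Theorem 1.

**Theorem 2.** *Let $K=[r_1,r_2]$, where $0<r_1<r_2\le1$. Then for every $n$, every collection $a$, and all $0\le R<1$ and $0<r<1$,*

$$\int_0^{2\pi}\!\!\int_0^{2\pi}g_{a^*}(Re^{i\phi},re^{i\theta})\,d\phi\,d\theta\le\int_0^{2\pi}\!\!\int_0^{2\pi}g_a(Re^{i\phi},re^{i\theta})\,d\phi\,d\theta. \tag{13}$$

*In particular, taking $R=0$, the Haliste inequality (1) holds.*

*Proof.* First let $r_2<1$. Put $\psi_s(x)=\min\{x,s\}$ for $0<s\le\infty$. The mean of $g_a(z,\cdot)$ over the circle $x=s$ is the value of $\psi_s-H_a\psi_s$ at $z$. Thus (13) is the inequality $J_b(\psi_s)\ge0$ with $s=-\log R$ and $b=-\log r$. The symmetry of the Green function gives

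$$J_b(\psi_s)=J_s(\psi_b). \tag{14}$$

We take two limits in Lemma 4. The parameters $\alpha,\beta,c$ below depend on $s$.

The function $\varphi_s/\alpha$ takes values in $(0,q)$ on $[p,q]$. On $[p,s]$ it equals $x-\lambda_s$, where $0<\lambda_s<p$. Letting $s\uparrow q$ along a suitable sequence, we find $\lambda\in[0,p]$ such that

$$J_b(x-\lambda)\ge0,\qquad 0<b<q. \tag{15}$$

The function $\varphi_s/c$ takes values in $(0,1]$ on $[p,q]$. On $[s,q]$ it equals $1-d_s(x-s)$, where $0<d_s<1/(q-s)$. Letting $s\downarrow p$ along a suitable sequence, we find $d\ge0$ such that $J_p(1-d(x-p))\ge0$. Add to this inequality $d$ times (15) with $b=p$. Since $1+d(p-\lambda)>0$, we conclude that $J_p(1)\ge0$.

For $p<s<q$, we have the decomposition

$$\pi\psi_s=\varphi_s+\beta(x-\lambda)+\big(\beta\lambda-\varphi_s(0)\big), \tag{16}$$

in which the last term is a positive constant. Applying $J_p$ gives $J_p(\psi_s)\ge0$. But $\psi_p\equiv p$ on $[p,q]$, so (14) yields

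$$pJ_s(1)=J_s(\psi_p)=J_p(\psi_s)\ge0,\qquad p<s<q .$$

Now apply $J_b$ to (16) with $p<b\le s<q$. All three terms are nonnegative, and so $J_b(\psi_s)\ge0$. By (14) and continuity, this holds for all $b,s\in[p,q]$.

On $[p,q]$ we have $\psi_s=(s/p)\psi_p$ if $s<p$, and $\psi_s=\psi_q$ if $s>q$. Together with (14), this covers all remaining values of $b$ and $s$.

Finally, let $r_2\uparrow1$. Fix a pole $\zeta$. By the maximum principle, the Green functions corresponding to $[r_1,r_2]$ and $[r_1,1]$ differ by at most the maximum of the Green function of $U$ with pole $\zeta$ on the ring $r_2\le|z|\le1$. This maximum tends to zero. Dominated convergence gives (13) for $r_2=1$ and completes the proof.

We record two consequences. Let $\omega_a(z,e)$ be the harmonic measure of a set $e$ with respect to $B_a$. The proof shows that $J_b(1)=J_b(\psi_p)/p\ge0$ for all $b$. In other words,

$$\int_0^{2\pi}\omega_a(re^{i\theta},E_a)\,d\theta\le\int_0^{2\pi}\omega_{a^*}(re^{i\theta},E_{a^*})\,d\theta,\qquad 0\le r<1,$$

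where the case $r_2=1$ is again obtained in the limit. For $r=0$, this is the solution of Gonchar's problem given in [2, 4].

Next, let $\Phi\ge0$ be a bounded Borel function, and let $v_a$ solve $-\Delta v_a=\Phi(|z|)$ in $B_a$ with zero boundary values. Multiplying (13) by $\Phi(r)r$ and integrating in $r$, we see that every circular mean of $v_a$ is smallest for $a=a^*$. In particular, equally spaced slits minimize the expected lifetime of Brownian motion started at the origin, or started uniformly on any circle centered at the origin.

When the slits reach the unit circle, Theorem 1 controls the whole radial distribution of the harmonic measure.

**Theorem 3.** *Let $K=[r_1,1]$, where $0<r_1<1$. Then, for every collection $a$ and $r_1\le r\le1$,*

$$\omega_a\big(0,E_a\cap\{|z|\le r\}\big)\le\frac2\pi\arccos\frac{r^{n/2}+r^{-n/2}}{r_1^{n/2}+r_1^{-n/2}} .$$

*Equality holds for $a=a^*$.*

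*Proof.* Put $q=-\log r_1$. The function $v_a=x-g_a(0,\cdot)$ is the Green potential in $U$ of the restriction of $\omega_a(0,\cdot)$ to the slits. It is continuous and equals $x$ on $E_a$.

For small $\varepsilon>0$, let $u_{a,\varepsilon}$ solve the obstacle problem for the tent

$$q-\varepsilon+\min\{x-q,\ (q-x)/\varepsilon\}.$$

The maximum principle gives $u_{a,\varepsilon}\ge v_a-\varepsilon$. This tent is at most $\min\{x,q\}$, and it is negative for $x>q+\varepsilon q$. By the continuity of $v_a$ at the tips, adding a suitable constant $o(1)$ to $v_a$ gives a majorant of the tent on the radii. Hence $u_{a,\varepsilon}\to v_a$ uniformly as $\varepsilon\to0$.

By Theorem 1, $M(v_{a^*},b)-M(v_a,b)$ is nondecreasing on $[0,q]$. Harmonic measure has no atoms, so (2) gives

$$\omega_a\big(0,E_a\cap\{x\ge b\}\big)\le\omega_{a^*}\big(0,E_{a^*}\cap\{x\ge b\}\big),\qquad 0\le b\le q .$$

It remains to compute the right-hand side. The function $k(z)=4z^n/(1+z^n)^2$ maps $B_{a^*}$ properly onto $\mathbf C\setminus[k(r_1),\infty)$. In the latter domain, the harmonic measure of $[k(r_1),k(r)]$ at the origin equals $\frac2\pi\arccos\sqrt{k(r_1)/k(r)}$. This completes the proof.

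Let $f_a$ map $U$ conformally onto the domain $B_a$ of Theorem 3, with $f_a(0)=0$. The theorem is equivalent to the inequality

$$\int_0^{2\pi}\Phi\big(|f_{a^*}(e^{i\theta})|\big)\,d\theta\le\int_0^{2\pi}\Phi\big(|f_a(e^{i\theta})|\big)\,d\theta$$

for every nondecreasing function $\Phi$, with no convexity assumption. The choice $\Phi=\log$ gives the inequality for inner radii, and the indicator function of $[1,\infty)$ gives the inequality of [2].

**Theorem 4.** *Let $m_a$ be the equilibrium measure of the star $\Gamma_a=\bigcup_{k=1}^n[0,a_k]$. Then*

$$m_a\{z:|z|\le r\}\ge\frac2\pi\arcsin r^{n/2},\qquad 0<r<1 .$$

*Equality holds for $a=a^*$.*

*Proof.* Let $r_1<r$ and $e=\Gamma_a\cap\{|z|\ge r\}$. The inversion $z\mapsto r_1/\bar z$ takes the domain of Theorem 3 to the exterior of $\Gamma_a\cup\{|z|\le r_1\}$. By that theorem, applied with the radius $r_1/r$, the harmonic measure of $e$ at infinity with respect to this exterior is at most

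$$\frac2\pi\arccos\frac{(r_1/r)^{n/2}+(r/r_1)^{n/2}}{r_1^{n/2}+r_1^{-n/2}},$$

with equality for $a^*$.

This harmonic measure differs from $m_a(e)$ by at most the maximum, on $|z|=r_1$, of the harmonic measure of $e$ with respect to $\overline{\mathbf C}\setminus\Gamma_a$. The maximum tends to zero as $r_1\to0$, because the origin is a regular boundary point. Hence $m_a(e)\le\frac2\pi\arccos r^{n/2}$, with equality for $a^*$. This completes the proof.

Since $\log\operatorname{cap}\Gamma_a=\int\log|z|\,dm_a$, integration of the bound in Theorem 4 gives Dubinin's inequality $\operatorname{cap}\Gamma_a\le4^{-1/n}$ (see [6]).
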